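\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Strichartz estimates on metric cones]
{A short proof of the global-in-time Strichartz estimates on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zheng on the Schr\"odinger operator $\LL_V=\Delta_g+V_0(y)r^{-2}$ on a metric cone of dimension $n\geq3$ over an arbitrary closed manifold $(Y,h)$: if $P=\Delta_h+V_0+(n-2)^2/4$ is strictly positive, then all the global-in-time Strichartz estimates hold without loss, including the inhomogeneous double endpoint. We use the wave group of $P$, for small times only, to compare the flow on the cone with the free flow in the plane, and we control the error by one explicit positive commutator. No description of the spectral measure or of the resolvent of the cone is needed. The proof also covers scaling-critical transversal magnetic potentials.
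\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

The aim of this paper is to give a short and complete proof of the Strichartz estimates on a metric cone obtained by Zhang and Zheng in \cite[Theorem 1.1]{ZZ}.

\subsection{The setting}
Let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1\geq2$, with volume element $dy$ and positive Laplacian $\Delta_h$. The cone over $Y$ is $X=(0,\infty)_r\times Y$, with metric $g=dr^2+r^2h$ and measure $r^{n-1}dr\,dy$. Given a real function $V_0\in\CC^\infty(Y)$, we put
\[
P=\Delta_h+V_0(y)+(n-2)^2/4,
\]
and we assume that its lowest eigenvalue is $\nu_0^2$ with $\nu_0>0$. We write $\LL_V$ for the Friedrichs extension, from $\CC_c^\infty(X)$, of
\begin{equation}\label{LV}
\Delta_g+\frac{V_0(y)}{r^2}
=-\partial_r^2-\frac{n-1}{r}\partial_r+\frac{P-(n-2)^2/4}{r^2}.
\end{equation}

\subsection{The Strichartz estimates}
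A pair $(q,\rr)$ is called \emph{admissible} if
\begin{equation}\label{adm}
2\leq q,\rr\leq\infty,\qquad 2/q+n/\rr=n/2.
\end{equation}
On $\R^n$, the $L^q_tL^\rr_z$ estimates for these pairs follow from the $L^1\to L^\infty$ decay of the propagator, see Keel and Tao \cite{KT}. On a cone this decay can be destroyed both by an attractive potential and by conjugate points of $Y$, see Taira \cite{Taira}. The Strichartz estimates hold nevertheless. They were proved for inverse-square potentials on $\R^n$ by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}, and for flat two-dimensional cones by Ford \cite{Ford}. The general case was conjectured by Wang \cite{Wang} and settled in \cite{ZZ}.

The proof in \cite{ZZ} starts from the microlocalized spectral measure of Hassell and Zhang \cite{HZ}, which rests on the construction of the spectral measure of an asymptotically conic manifold \cite{GHS}. This is matched with a Bessel expansion near the tip, and the potential is then added as a perturbation. The double endpoint requires, in addition, a classification of pairs of microlocal cutoffs along ordinary and diffractive geodesics, and a weighted resolvent estimate.

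Later works analyze the kernel of the propagator directly. Jia and Zhang \cite{JZ1} obtained pointwise bounds when the conjugate radius of $Y$ exceeds $\pi$, and Taira \cite{Taira} treated round spheres by more elementary means. For the unit sphere with a magnetic potential, all the Strichartz estimates except the double endpoint are proved in \cite{JZ2}. The loss of decay caused by conjugate points is quantified in \cite{JZ3}. As far as we know, these methods have not given another proof of the full theorem for arbitrary $Y$ and $V_0$.

\subsection{The main result}
We prove the following statement, which is \cite[Theorem 1.1]{ZZ}.

\begin{theorem}[Global-in-time Strichartz estimates]\label{thm:main}
Let $n\geq3$ and suppose that $P$ is strictly positive on $L^2(Y)$. Then, for all admissible pairs $(q,\rr)$ and $(\tilde q,\tilde\rr)$, the case $q=\tilde q=2$ included,
\begin{equation}\label{hom}
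\|e^{it\LL_V}u_0\|_{L^q_tL^\rr_z(\R\times X)}\leq C\|u_0\|_{L^2(X)}
\end{equation}
and
\begin{equation}\label{inhom}
\Big\|\int_0^te^{i(t-s)\LL_V}F(s)\,ds\Big\|_{L^q_tL^\rr_z(\R\times X)}
\leq C\|F\|_{L^{\tilde q'}_tL^{\tilde\rr'}_z(\R\times X)}.
\end{equation}
\end{theorem}

\begin{remark}
Beyond elementary facts, the proof uses four classical results: the abstract theorem of Keel and Tao, the Hadamard parametrix on $Y$ for arbitrarily small times, the Littlewood--Paley inequality on $Y$, and Mikhlin's theorem on the line. They are stated in Section \ref{sec:classical}. None of them concerns cones.
\end{remark}

\begin{remark}\label{rem:magnetic}
We only use that $P$ is a strictly positive self-adjoint differential operator with smooth coefficients, and that $P-\Delta_h$ has order at most one. So the theorem holds for the right side of \eqref{LV} with any such $P$. For $Y=\mathbb S^{n-1}$ this includes the electromagnetic operators of \cite{JZ2}, and gives the double endpoint that is excluded in \cite[Theorem 1.1]{JZ2}.
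\end{remark}

Here is the idea of the proof. Let $\Lambda=\sqrt P$. If $u=e^{it\LL_V}u_0$, then
\[
v(t,r,\theta)=r^{\frac{n-2}2}e^{i\theta\Lambda}u(t,r,\cdot)
\]
satisfies $Pv=-\partial_\theta^2v$. Hence $v$ is an $L^2(Y)$-valued solution of the \emph{free} Schr\"odinger equation in the plane, in polar coordinates, except that it is not periodic in $\theta$. We cut it off to a short arc and expand in a Fourier series. In effect, each eigenvalue of $\Lambda$ is replaced by the integers close to it. The resulting model evolution involves the wave group of $Y$ only for small times, so it sees neither conjugate points nor diffraction. Once finitely many Fourier modes are discarded, it has the Euclidean decay $|t|^{-n/2}$.

The error made by the cutoff has size $r^{-2}\Lambda$. It is absorbed by a space-time $L^2$ bound for $r^{-1}\Lambda^{1/2}u$ and the corresponding bound for the model. Both come from a single multiplier, the arctangent of the generator of dilations. This multiplier is bounded on $L^{2n/(n-2)}(X)$, and for this reason the double endpoint needs no separate argument.

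Several ingredients have a history. The use of a many-sheeted plane goes back to Sommerfeld \cite{Som}, and the use of the wave group of $Y$ to Cheeger and Taylor \cite{CT}. Lemma \ref{lem:wave} below is a small-time version of estimates in \cite{JZ1,JZ2}, where the Hadamard parametrix is inserted in the exact propagator. Absorbing a cutoff error by local smoothing is the method of Staffilani and Tataru \cite{ST}. Hassell, Tao and Wunsch used localization to thin cones \cite{HTW2} and a Morawetz estimate with half an angular derivative \cite{HTW1}; on $\R^n$ such angular gains are due to Hoshiro \cite{Hos} and Sugimoto \cite{Sug}. Exact positive commutators with analytic functions of the dilation generator are due to Soffer \cite{Sof}, who used the hyperbolic tangent. Retarded estimates that mix a smoothing norm with an endpoint Strichartz norm appear in \cite{IK,DFVV}. What we believe to be new is the comparison with integer orders, and its combination with an $L^p$-bounded multiplier of Soffer's type.

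We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $(Y,h)$, $P$, the exponents and fixed cutoff functions. In particular, $C$ never depends on the parameters $T$ and $\mu$ below. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(X)$, and the inner product is linear in its first entry. We fix $T>0$ and set
\[
p=\tfrac{2n}{n-2},\quad I=[0,T],\quad S=L^2(I;L^p(X)),\quad S'=L^2(I;L^{p'}(X)).
\]

Section \ref{sec:prelim} collects the preliminaries. The model evolution is studied in Section \ref{sec:model}, and the local-smoothing estimates in Section \ref{sec:smoothing}. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminary: the radial operators and classical tools}\label{sec:prelim}

In this section, we separate variables and state the results that we quote.

\subsection{Separation of variables}
For a function $f$ on $X$, put
\[
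\tilde f(x,y)=e^{(n-2)x/2}f(e^x,y),\qquad (x,y)\in\R\times Y.
\]
With the measure $dx\,dy$ on $\R\times Y$, we have
\begin{equation}\label{norms}
\|f\|=\|e^x\tilde f\|_{L^2},\qquad
\|r^{-1}f\|=\|\tilde f\|_{L^2},\qquad
\|f\|_{L^p(X)}=\|\tilde f\|_{L^p}.
\end{equation}
For $\nu>0$, let $L_\nu$ be the Friedrichs extension on $L^2(X)$ of
\[
-\partial_r^2-\frac{n-1}r\partial_r+\frac{\nu^2-(n-2)^2/4}{r^2}.
\]
It acts only in the variable $r$, and its form is
\begin{equation}\label{form}
Q_\nu(f_1,f_2)=\int_{\R\times Y}\Big(\partial_x\tilde f_1\,\overline{\partial_x\tilde f_2}
+\nu^2\tilde f_1\overline{\tilde f_2}\Big)\,dx\,dy.
\end{equation}
By truncation and mollification, the form domain is
\[
\DD=\{f\in L^2(X):\ \tilde f,\ \partial_x\tilde f\in L^2(\R\times Y)\}
\]
for every $\nu>0$. On this common domain,
\begin{equation}\label{diff}
Q_\nu(f_1,f_2)-Q_{\nu'}(f_1,f_2)=(\nu^2-\nu'^2)\langle r^{-1}f_1,r^{-1}f_2\rangle.
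\end{equation}
Let $\pi_\nu$ be the projection onto the eigenspace of $\Lambda=\sqrt P$ with eigenvalue $\nu\geq\nu_0$. By \eqref{LV}, $\LL_V$ commutes with $\pi_\nu$ and coincides with $L_\nu$ on $\pi_\nu L^2(X)$. Bounded functions of $\Lambda$ act only in $y$, and so commute with all operators that act only in $r$.

Since $\dim Y<n$, Sobolev embedding shows that $(1+\Lambda)^{-n/2}$ maps $L^2(Y)$ to $L^\infty(Y)$, and by duality $L^1(Y)$ to $L^2(Y)$. This gives the rough bound
\begin{equation}\label{rough}
\|b(\Lambda)\|_{L^1(Y)\to L^\infty(Y)}\lesssim\sup_{\nu\geq0}\,(1+\nu)^n|b(\nu)|.
\end{equation}

\subsection{Four classical results}\label{sec:classical}\mbox{}

\smallskip
$\bullet$ \emph{The Keel--Tao theorem} \cite[Theorem 1.2]{KT}. Let $\HH$ be a Hilbert space and $n\geq3$. Let $U(t):\HH\to L^2(X)$ be uniformly bounded operators with $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$. Then
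\begin{equation}\label{KT}
\Big\|\int_IU(s)^*G(s)\,ds\Big\|_{\HH}
+\Big\|\int_t^TU(t)U(s)^*G(s)\,ds\Big\|_{S}\lesssim\|G\|_{S'}.
\end{equation}
(The second bound is the retarded estimate of \cite{KT} for the family $U(-t)$.)

\smallskip
$\bullet$ \emph{The Hadamard parametrix} \cite[\S\S17.4--17.5]{Hor}. Let $\chi_+^\alpha(\tau)=\tau_+^\alpha/\Gamma(\alpha+1)$, continued analytically in $\alpha$ as a distribution, and let $d=d_h(y,y')$. There are $\varepsilon>0$, an integer $N$ and bounded functions $a_j$, $R$ such that
\begin{equation}\label{Had}
\cos(s\Lambda)(y,y')=\sum_{j=0}^Na_j(y,y')\,|s|\,\chi_+^{j-\frac n2}(s^2-d^2)+R(s,y,y')
\end{equation}
for $y\neq y'$, as distributions in $s\in(-\varepsilon,\varepsilon)$. We decrease $\varepsilon$ so that $\varepsilon\leq1/n$.

\smallskip
$\bullet$ \emph{The Littlewood--Paley inequality on $Y$}, a standard consequence of the multiplier theorem of \cite{SS}. Take $\beta\in\CC_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Put $\beta_1(\nu)=\beta(\nu/2)$ and $\beta_j(\nu)=\beta(2^{-j}\nu)-\beta(2^{1-j}\nu)$ for $j\geq2$. For $1<\ell<\infty$, the $L^\ell(Y)$ norms of $f$ and of $(\sum_j|\beta_j(\Lambda)f|^2)^{1/2}$ are equivalent. Since $p'\leq2\leq p$, integration in $r,t$ and Minkowski's inequality give
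\begin{equation}\label{LP}
\|u\|_S^2\lesssim\sum_{j\geq1}\|\beta_j(\Lambda)u\|_S^2,\qquad
\sum_{j\geq1}\|\beta_j(\Lambda)F\|_{S'}^2\lesssim\|F\|_{S'}^2.
\end{equation}

\smallskip
$\bullet$ \emph{Mikhlin's theorem}. If $|m(\xi)|+|\xi m'(\xi)|\leq A$ on $\R$, then the Fourier multiplier $m(D_x)$ has norm at most $C_pA$ on $L^p(\R)$.

\section{Integer orders and Strichartz estimates for the model}\label{sec:model}

In this section, we construct the model evolution and show that it satisfies the hypotheses of the Keel--Tao theorem.

\subsection{The model}
Fix a real even function $\eta\in\CC_c^\infty((-\varepsilon/2,\varepsilon/2))$ with $\int\eta^2=1$, and let
\[
\varphi(\xi)=(2\pi)^{-1/2}\int\eta(\theta)e^{-i\theta\xi}\,d\theta.
\]
This is a real Schwartz function, and $\varphi^2\leq\varepsilon/2\pi$ by the Cauchy--Schwarz inequality. Parseval's identity for $\eta(\theta)e^{i\nu\theta}$ on $(-\pi,\pi)$ gives $\sum_{k\in\Z}\varphi(k-\nu)^2=1$. Since $\varepsilon\leq1/n$,
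\begin{equation}\label{sigma}
\sigma(\nu):=\sum_{|k|\geq n}\varphi(k-\nu)^2=1-\sum_{|k|<n}\varphi(k-\nu)^2\geq\frac12.
\end{equation}
For $|k|\geq n$, put $c_k(\nu)=\sigma(\nu)^{-1/2}\varphi(k-\nu)$, so that $\sum_{|k|\geq n}c_k(\nu)^2=1$. Define
\[
\HH=\bigoplus_{|k|\geq n}L^2(X),\qquad H=\bigoplus_{|k|\geq n}L_{|k|},\qquad
Wf=\big(c_k(\Lambda)f\big)_{|k|\geq n}.
\]
Then $W:L^2(X)\to\HH$ is an isometry.

\begin{proposition}[Dispersive estimate]\label{prop:disp}
For all $t\neq0$,
\[
\|W^*e^{itH}W\|_{L^1(X)\to L^\infty(X)}\lesssim|t|^{-n/2}.
\]
\end{proposition}

The proof rests on the following estimate on the cross section.

\begin{lemma}\label{lem:wave}
Let $\psi\in\CC_c^\infty((-\varepsilon,\varepsilon))$ be even. Then, for $\lambda\in\R$,
\[
\Big\|\int\psi(s)e^{i\lambda\cos s}\cos(s\Lambda)\,ds\Big\|_{L^1(Y)\to L^\infty(Y)}
\lesssim(1+|\lambda|)^{\frac{n-2}2}.
\]
\end{lemma}

\begin{proof}
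The operator is a Schwartz function of $\Lambda$. Its kernel is therefore continuous, and it suffices to bound it for $y\neq y'$. In \eqref{Had}, the remainder contributes $O(1)$, and the other terms contribute only if $d<\varepsilon$.

We change variables to $\tau=1-\cos s$. Then $s^2=\Phi(\tau)$, where $\Phi$ is smooth near $[-1,1]$ and $\Phi'>0$. Since $\psi$ is smooth and even, $\psi(s)=\Psi(\tau)$ for $|s|\leq\pi$, with some $\Psi\in\CC_c^\infty((-1,1))$. With $\tau_0=1-\cos d$ we have
\[
s^2-d^2=(\tau-\tau_0)B(\tau,\tau_0),
\]
where $B$ is smooth and positive on $[-1,1]^2$. Hence
\begin{multline*}
\int\psi(s)e^{i\lambda\cos s}|s|\chi_+^\alpha(s^2-d^2)\,ds\\
=e^{i\lambda}\int e^{-i\lambda\tau}\,\Psi(\tau)\Phi'(\tau)B(\tau,\tau_0)^\alpha\,
\chi_+^\alpha(\tau-\tau_0)\,d\tau,
\end{multline*}
first for $\re\alpha>-1$, and then for all $\alpha$ by analytic continuation.

Fix a real $\alpha$. After a translation, the last integral is the Fourier transform of the product of $e^{-\tau}\chi_+^\alpha(\tau)$ with a function that stays in a bounded subset of $\CC_c^\infty(\R)$ as $\tau_0$ varies. The Fourier transform of $e^{-\tau}\chi_+^\alpha(\tau)$ is $(1+i\lambda)^{-\alpha-1}$, and its convolution with a Schwartz function is $O((1+|\lambda|)^{-\alpha-1})$. For $\alpha=j-n/2$, the exponent is at most $(n-2)/2$.
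\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:disp}]
The Bessel functions of integer order satisfy, for real $\lambda$,
\begin{equation}\label{JA}
e^{i\lambda\cos s}=\sum_{k\in\Z}i^kJ_k(\lambda)e^{-iks},\qquad
|J_k(\lambda)|\leq\min\Big\{1,\frac{|\lambda|^{|k|}}{|k|!}\Big\}.
\end{equation}
The map $f(r)\mapsto r^{(n-2)/2}f(r)e^{ik\theta}$ carries $L_{|k|}$ to the positive Laplacian of $\R^2$ on its $k$-th angular mode. (The domains agree, since for $|k|\geq1$ the radial operator is essentially self-adjoint on $\CC_c^\infty(0,\infty)$.) The planar propagator has the kernel
\[
\frac{i}{4\pi t}\,e^{-i\frac{r^2+r'^2}{4t}}e^{i\lambda\cos(\theta-\theta')},
\qquad\lambda=\frac{rr'}{2t}.
\]
Taking its Fourier coefficients, we find that $W^*e^{itH}W=\sum_{|k|\geq n}c_k(\Lambda)^2e^{itL_{|k|}}$ has the kernel
\begin{equation}\label{kernel}
\frac{i}{2t}\,e^{-i\frac{r^2+r'^2}{4t}}(rr')^{-\frac{n-2}2}
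\big[\sigma(\Lambda)^{-1}K(\lambda)\big](y,y'),
\end{equation}
where
\[
K(\lambda)=\sum_{|k|\geq n}i^kJ_k(\lambda)\varphi(k-\Lambda)^2.
\]
This series converges in the $L^1(Y)\to L^\infty(Y)$ norm, locally uniformly in $\lambda$, because \eqref{rough} gives
\begin{equation}\label{cluster}
\|\varphi(k-\Lambda)^2\|_{L^1(Y)\to L^\infty(Y)}\lesssim(1+|k|)^n.
\end{equation}
By \eqref{sigma}, the function $\sigma^{-1}-1$ decreases rapidly. So $\sigma(\Lambda)^{-1}$ is bounded on $L^\infty(Y)$, again by \eqref{rough}. In view of \eqref{kernel}, it remains to show that
\begin{equation}\label{K}
\|K(\lambda)\|_{L^1(Y)\to L^\infty(Y)}\lesssim|\lambda|^{\frac{n-2}2}.
\end{equation}

$\bullet$ Case 1: $|\lambda|\leq1$. By \eqref{JA} and \eqref{cluster}, the left side of \eqref{K} is $O(|\lambda|^n)$.

$\bullet$ Case 2: $|\lambda|\geq1$. Adding the terms with $|k|<n$ changes $K(\lambda)$ by $O(1)$. Let $\psi=\eta*\eta$, which is even and satisfies $\varphi(\xi)^2=\frac1{2\pi}\int\psi(s)e^{-is\xi}ds$. By \eqref{JA},
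\[
\sum_{k\in\Z}i^kJ_k(\lambda)\varphi(k-\Lambda)^2
=\frac1{2\pi}\int\psi(s)e^{i\lambda\cos s}\cos(s\Lambda)\,ds,
\]
and \eqref{K} follows from Lemma \ref{lem:wave}.
\end{proof}

\subsection{Strichartz estimates for the model}
For $G\in\CC_c^\infty(\R\times X)$, define $w=(w_k)_{|k|\geq n}$ by
\begin{equation}\label{w}
w(t)=\int_t^Te^{i(t-s)H}WG(s)\,ds.
\end{equation}
Each $w_k$ belongs to $\CC^1(I;L^2(X))\cap\CC(I;D(L_{|k|}))$ and solves
\begin{equation}\label{wk}
\partial_tw_k=iL_{|k|}w_k-c_k(\Lambda)G,\qquad w_k(T)=0.
\end{equation}
By Proposition \ref{prop:disp}, we can apply \eqref{KT} to $U(t)=W^*e^{itH}$. This gives
\begin{equation}\label{w-Str}
\|w(0)\|_{\HH}+\|W^*w\|_S\lesssim\|G\|_{S'}.
\end{equation}

\section{Local-smoothing estimates}\label{sec:smoothing}

In this section, we prove weighted $L^2$ estimates for the model and for $\LL_V$, adapted to an angular frequency $\mu\geq2$. We set
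\[
\omega(\nu)=\mu^{-1}\min\{|\nu|,\mu\}^2,\qquad\kappa=\min\{1/4,\nu_0/2\}.
\]
We say that $f$ has \emph{angular frequency} $\mu$ if $\pi_\nu f=0$ for all $\nu\notin[\kappa\mu,\mu]$. For $u_0\in\CC_c^\infty(X)$ and $F\in\CC_c^\infty(\R\times X)$, the function
\begin{equation}\label{u}
u(t)=e^{it\LL_V}u_0+\int_0^te^{i(t-s)\LL_V}F(s)\,ds
\end{equation}
belongs to $\CC^1(I;L^2(X))\cap\CC(I;D(\LL_V))$ and solves $\partial_tu=i\LL_Vu+F$. Since $\frac{d}{dt}\|u\|^2=2\re\langle F,u\rangle$, we have
\begin{equation}\label{mass}
\sup_{t\in I}\|u(t)\|^2\leq\|u_0\|^2+2\|F\|_{S'}\|u\|_S.
\end{equation}

\begin{proposition}[Local-smoothing]\label{prop:smooth}
The function $w$ in \eqref{w} satisfies
\begin{equation}\label{w-smooth}
\sum_{|k|\geq n}\omega(k)\|r^{-1}w_k\|_{L^2(I\times X)}^2\lesssim\|G\|_{S'}^2.
\end{equation}
If $u_0$ and $F$ have angular frequency $\mu$, and the function $u$ in \eqref{u} belongs to $S$, then
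\begin{equation}\label{u-smooth}
\mu\|r^{-1}u\|_{L^2(I\times X)}^2\lesssim\|u_0\|^2+\|F\|_{S'}\|u\|_S.
\end{equation}
\end{proposition}

Both estimates come from one commutator inequality.

\begin{lemma}\label{lem:M}
For each $\mu\geq2$ there is a self-adjoint operator $M$ on $L^2(X)$, acting only in $r$, with the following properties.

\emph{(i)} $M$ is bounded on $L^2(X)$ and on $L^p(X)$, uniformly in $\mu$.

\emph{(ii)} If $\nu>0$ and $v\in\CC^1(I;L^2(X))\cap\CC(I;D(L_\nu))$ solves $\partial_tv=iL_\nu v+f$, then
\begin{equation}\label{comm}
\frac{d}{dt}\langle v,Mv\rangle+\frac12\omega(\nu)\|r^{-1}v\|^2\leq2\re\langle f,Mv\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The function $a(\zeta)=\arctan(\zeta/\mu)$ is holomorphic and bounded on the strip $|\im\zeta|<3/2$, uniformly in $\mu$, and it is real on $\R$. For $v\in\CC_c^\infty(X)$, define
\begin{equation}\label{M}
\widetilde{Mv}=m(D_x)\tilde v,\qquad m(\xi)=a(\xi-i).
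\end{equation}
A shift of the contour of integration gives $e^xm(D_x)\tilde v=a(D_x)(e^x\tilde v)$. By \eqref{norms}, $M$ therefore extends to a self-adjoint operator on $L^2(X)$ of norm at most $\pi/2$. Moreover,
\[
|\xi m'(\xi)|=\frac{\mu|\xi|}{|\mu^2+(\xi-i)^2|}\leq\frac{\mu|\xi|}{\mu^2-1+\xi^2}\leq1,
\]
so \eqref{norms} and Mikhlin's theorem give the bound on $L^p(X)$. This proves (i).

By density, \eqref{M} remains true for $v\in\DD$, and hence $M\DD\subset\DD$. From $\arctan\zeta=\frac1{2i}\log\frac{1+i\zeta}{1-i\zeta}$ and $\log(1-\tau)\leq-\tau$, we get
\[
\im m(\xi)=\frac14\log\frac{\xi^2+(\mu-1)^2}{\xi^2+(\mu+1)^2}
\leq-\frac{\mu}{\xi^2+(\mu+1)^2}.
\]
Consequently,
\begin{equation}\label{symbol}
2(\xi^2+\nu^2)\im m(\xi)\leq-2\mu\,\frac{\min\{\nu,\mu\}^2}{(\mu+1)^2}\leq-\frac12\omega(\nu).
\end{equation}
Now let $v$ be as in (ii), and let $\hat v$ be the unitary Fourier transform of $\tilde v$ in $x$. By the self-adjointness of $M$ and \eqref{form},
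\begin{align*}
\frac d{dt}\langle v,Mv\rangle-2\re\langle f,Mv\rangle
&=2\re\big(iQ_\nu(v,Mv)\big)\\
&=\int_{\R\times Y}2(\xi^2+\nu^2)\im m(\xi)\,|\hat v|^2\,d\xi\,dy.
\end{align*}
Thus \eqref{comm} follows from \eqref{symbol} and \eqref{norms}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:smooth}]
We apply \eqref{comm} to \eqref{wk}, integrate over $I$ and sum in $k$. Since $M$ commutes with each $c_k(\Lambda)$, we obtain
\begin{align*}
\frac12\sum_{|k|\geq n}\omega(k)\|r^{-1}w_k\|^2_{L^2(I\times X)}
&\leq\sum_{|k|\geq n}\langle w_k(0),Mw_k(0)\rangle-2\re\int_I\langle G,MW^*w\rangle\,dt\\
&\lesssim\|w(0)\|_{\HH}^2+\|G\|_{S'}\|W^*w\|_S.
\end{align*}
Together with \eqref{w-Str}, this proves \eqref{w-smooth}.

Next we apply \eqref{comm} to the finitely many nonzero components $\pi_\nu u$. For these, $\omega(\nu)\geq\kappa^2\mu$. Integrating and summing in the same way, we get
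\[
\mu\|r^{-1}u\|^2_{L^2(I\times X)}\lesssim\|u_0\|^2+\|u(T)\|^2+\|F\|_{S'}\|u\|_S.
\]
By \eqref{mass}, this proves \eqref{u-smooth}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we test the solution on the cone against the model solution. Our goal is the estimate
\begin{equation}\label{goal}
\|u\|_S\lesssim\|u_0\|+\|F\|_{S'}
\end{equation}
for the function $u$ in \eqref{u}.

\smallskip
{\bf Step 1: one angular frequency.} Suppose that $u_0$ and $F$ have angular frequency $\mu$. Then $u$ is a finite sum of components $\pi_\nu u\in\CC(I;\DD)$. Let $G\in\CC_c^\infty(\R\times X)$, and let $w$ be given by \eqref{w}. By the equation for $u$, \eqref{wk} and \eqref{diff},
\begin{align*}
\frac d{dt}\langle c_k(\Lambda)u,w_k\rangle
={}&i\big\langle(\Lambda^2-k^2)c_k(\Lambda)r^{-1}u,\,r^{-1}w_k\big\rangle\\
&+\langle F,c_k(\Lambda)w_k\rangle-\langle c_k(\Lambda)^2u,G\rangle.
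\end{align*}
We integrate over $I$ and sum in $k$. Since $\sum_kc_k^2=1$ and $w(T)=0$,
\begin{equation}\label{duality}
\int_I\langle u,G\rangle\,dt=\langle u_0,W^*w(0)\rangle+\int_I\langle F,W^*w\rangle\,dt+iE,
\end{equation}
where
\[
E=\sum_{|k|\geq n}\int_I\big\langle(\Lambda^2-k^2)c_k(\Lambda)r^{-1}u,\,r^{-1}w_k\big\rangle\,dt.
\]
To bound $E$, let $0<\nu\leq\mu$ and $|k|\geq n$, and put $\delta=|k-\nu|$. Then $\big|\nu-|k|\big|\leq\delta$, and
\[
\nu+|k|\leq2\min\{|k|,\nu\}+\delta\leq2\min\{|k|,\mu\}(1+\delta).
\]
Since $\varphi$ is a Schwartz function and $\sigma\geq1/2$, it follows that
\[
\sum_{|k|\geq n}\frac{(\nu^2-k^2)^2c_k(\nu)^2}{\omega(k)}
\leq8\mu\sum_{k\in\Z}(1+|k-\nu|)^4\varphi(k-\nu)^2\lesssim\mu.
\]
By the Cauchy--Schwarz inequality, the orthogonality of the $\pi_\nu$ and \eqref{w-smooth}, the series for $E$ converges absolutely and
\[
|E|\lesssim\mu^{1/2}\|r^{-1}u\|_{L^2(I\times X)}\|G\|_{S'}.
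\]
The other two terms on the right of \eqref{duality} are controlled by \eqref{w-Str}. As $G$ is arbitrary, we obtain
\[
\|u\|_S\lesssim\|u_0\|+\|F\|_{S'}+\mu^{1/2}\|r^{-1}u\|_{L^2(I\times X)}.
\]
The right side is finite because $u\in\CC(I;\DD)$. So $u\in S$, and \eqref{u-smooth} yields
\[
\|u\|_S\lesssim\|u_0\|+\|F\|_{S'}+\|F\|_{S'}^{1/2}\|u\|_S^{1/2}.
\]
Young's inequality now gives \eqref{goal}, with a constant independent of $\mu$ and $T$.

\smallskip
{\bf Step 2: summation.} Let $u_0\in\CC_c^\infty(X)$ and $F\in\CC_c^\infty(\R\times X)$ be arbitrary. The functions $\beta_j(\Lambda)u_0$ and $\beta_j(\Lambda)F$ are smooth, compactly supported and of angular frequency $2^j$. The corresponding solution is $\beta_j(\Lambda)u$. By \eqref{LP} and Step 1,
\[
\|u\|_S^2\lesssim\sum_{j\geq1}\big(\|\beta_j(\Lambda)u_0\|^2+\|\beta_j(\Lambda)F\|_{S'}^2\big)
\lesssim\|u_0\|^2+\|F\|_{S'}^2.
\]
This proves \eqref{goal} in general.

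\smallskip
{\bf Step 3: the other exponents.} By \eqref{adm}, every admissible pair lies between $(2,p)$ and $(\infty,2)$. Hence \eqref{goal}, \eqref{mass} and H\"older's inequality give
\[
\|u\|_{L^q(I;L^\rr(X))}\lesssim\|u_0\|+\|F\|_{S'}
\]
for all admissible $(q,\rr)$. We let $T\to\infty$ and extend to general data by density. For negative times we apply the result to $\overline{u(-t)}$. (In the generality of Remark \ref{rem:magnetic}, this replaces $P$ by its complex conjugate, which satisfies the same assumptions.)

We have thus proved \eqref{hom}, and also \eqref{inhom} for $(\tilde q,\tilde\rr)=(2,p)$. For $(\tilde q,\tilde\rr)=(\infty,2)$, the estimate \eqref{inhom} follows from \eqref{hom} and Minkowski's inequality. Complex interpolation between these two cases gives every admissible $(\tilde q,\tilde\rr)$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
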